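\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ghdim}{gh.dim.}
\DeclareMathOperator{\wdim}{w.dim.}
\DeclareMathOperator{\Rdim}{Rouq.dim.}
\DeclareMathOperator{\pdim}{proj.dim.}
\DeclareMathOperator{\fdim}{flat\ dim.}
\DeclareMathOperator{\cfdim}{con.\ flat\ dim.}
\newcommand{\class}[1]{\langle #1 \rangle}
\newcommand{\cat}[1]{\mathcal{#1}}

\begin{document}

\title{Ghost dimension and weak dimension by killing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Hovey and Lockridge that
the ghost dimension of any ring equals its weak dimension.  The
complexes obtained from a perfect complex by repeatedly killing cycles
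are themselves the terms of a projective resolution, and the vanishing
of one Tor group then yields the required null-homotopy.  We also give
short proofs of the accompanying statements for ring spectra.
\end{abstract}

\maketitle

\section*{Introduction}

In~\cite{HL-ghost}, Hovey and Lockridge proposed a way to read off the
weak dimension of a ring $R$ from its derived category $\cat{D}(R)$.
A map in $\cat{D}(R)$ is a \textbf{ghost} if it is zero on homology.
The \textbf{ghost dimension}, an element of $\{0,1,\dotsc,\infty\}$,
is determined by the rule that $\ghdim R\leq n$ exactly when all
composites of $n+1$ ghosts starting at a perfect complex vanish.  They
showed there that $\wdim R\leq\ghdim R$, and they conjectured equality.
That equality, for every ring, is the main theorem of~\cite{HL-weak}.
The purpose of this paper is to give a simpler proof of it.

The hard part is the inequality $\ghdim R\leq\wdim R$.  The proof
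in~\cite{HL-weak} compares two flat dimensions on $\cat{D}(R)$.  It
rests on the fact that a ghost out of an object with flat homology is
phantom, which is obtained from the universal coefficient spectral
sequence and Spanier--Whitehead duality.  The shortest later argument
we know is that of Ma, Shi, Xu and
Zhang~\cite[proof of Theorem~D]{MSXZ}, given in an equivariant
setting; see also~\cite[Section~7]{MX}.  It finds a stage of the
universal tower of ghosts that is flat, and applies the same fact
about phantoms to that stage.  Yang~\cite{Yang} extends the equality
to certain tensor triangulated categories, using $t$-structures,
purity and Brown--Comenetz duality.

We also use the universal tower of ghosts, which comes from work of
Christensen~\cite{Christensen} inspired by Kelly~\cite{Kelly}.  The
new observation is this.  If the tower under a perfect complex $A$ is
built by killing all cycles, then the complexes in it, joined by their
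own differentials, \emph{are} a projective resolution of the module
$A/dA$.  So the hypothesis $\Tor_{n+1}=0$ applies to the tower
directly, and using it twice produces a null-homotopy.  No phantom
maps, K\"unneth theorem, flatness criterion, exact triangles or
induction on the cells of $A$ are needed.  Section~\ref{sec-rings}
contains the whole proof of the theorem, including the inequality
of~\cite{HL-ghost}.

Hovey and Lockridge state their result together with a comparison of
several dimensions of a ring spectrum~\cite[Theorem~2.10]{HL-weak}.
So that all of that statement is covered, we prove this comparison in
Section~\ref{sec-spectra}.  That section is a shortened arrangement of
known ideas, credited there, and Section~\ref{sec-rings} does not
depend on it.

Rings are associative and unital, modules are right modules unless we
say otherwise, and differentials lower degree.  A \textbf{perfect
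complex} is a bounded complex of finitely generated projectives; up to
isomorphism, these are the compact objects of $\cat{D}(R)$.  In
Section~\ref{sec-rings} we take two textbook facts for granted.
First, $\wdim R\leq n$ if and only if $\Tor^{R}_{n+1}$ vanishes
identically~\cite[Section~4.1]{Weibel}.  Second, maps in $\cat{D}(R)$
out of a bounded below complex of projectives are homotopy classes of
chain maps~\cite[Corollary~10.4.7]{Weibel}.

\section{Ghost dimension and weak dimension}\label{sec-rings}

Let $A$ be a perfect complex over a ring $R$.  We define complexes
\[
A=P_{-1}=P_{0}\subseteq P_{1}\subseteq P_{2}\subseteq\dotsb
\]
by \textbf{killing cycles}.  For $k\geq 0$, the complex $P_{k+1}$ is
obtained from $P_{k}$ by adjoining, for each nonzero homogeneous cycle
$z\in P_{k}$, a free generator $x_{z}$ with $dx_{z}=z$.  Each $P_{k}$
is a bounded complex of projectives.  We also regard it as a single
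projective module, the direct sum of its terms.

\begin{lemma}\label{lem-tower}
Suppose $A$ is a perfect complex.
\begin{enumerate}
\item The sequence of modules
\[
\dotsb\xrightarrow{d}P_{2}\xrightarrow{d}P_{1}\xrightarrow{d}P_{0}
\xrightarrow{d}P_{-1}
\]
is a projective resolution of $A/dA$.
\item Every composite of $k$ ghosts out of $A$ factors in $\cat{D}(R)$
through the inclusion $A\to P_{k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By construction, $dP_{k+1}$ is exactly the module of cycles of $P_{k}$
for $k\geq 0$.  This is part~(1).  For part~(2), by induction it
suffices to extend any ghost $g\colon P_{k}\to X$ over $P_{k+1}$.
Represent $g$ by a chain map, and send $x_{z}$ to a homogeneous
element of the same degree with boundary $g(z)$.
\end{proof}

We now come to the main step.  Let $A^{*}=\Hom_{R}(A,R)$, and let the
left modules $K$ and $L$ be the kernel and cokernel of the
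endomorphism $\phi\mapsto\phi d$ of $A^{*}$.

\begin{proposition}\label{prop-upper}
Suppose $A$ is a perfect complex, $n\geq 0$, and
\[
\Tor^{R}_{n+1}(A/dA,\,K\oplus L)=0.
\]
Then every composite of $n+1$ ghosts out of $A$ is zero.
\end{proposition}

\begin{proof}
Write $\iota$ for the inclusion of $A$ in any $P_{k}$.  By
Lemma~\ref{lem-tower}(2), we must show that $\iota\colon A\to P_{n+1}$
is null-homotopic.  We work with module maps, ignoring degrees.

Since $A$ is finitely generated and projective, we have
$P\otimes_{R}A^{*}=\Hom_{R}(A,P)$ for any module $P$.  Hence,
naturally in the projective module $P$,
\[
P\otimes_{R}L=\frac{\Hom_{R}(A,P)}{\{sd\mid s\colon A\to P\}},
\qquad
P\otimes_{R}K=\{t\colon A\to P\mid td=0\}.
\]
By Lemma~\ref{lem-tower}(1), the hypothesis says that
\[
P_{n+1}\otimes_{R}N\xrightarrow{d}P_{n}\otimes_{R}N
\xrightarrow{d}P_{n-1}\otimes_{R}N
\]
is exact for $N=L$ and for $N=K$.

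Since $d\iota=\iota d$, the class of $\iota$ in $P_{n}\otimes_{R}L$ is
a cycle.  So there are maps $v\colon A\to P_{n+1}$ and
$s\colon A\to P_{n}$ with
\[
\iota=dv+sd.
\]
Put $e=\iota-ds-sd=d(v-s)\colon A\to P_{n}$.  The first expression
shows that $ed=de$, and the second that $de=0$.  Thus $e$ is a cycle
in $P_{n}\otimes_{R}K$, so $e=dt$ for some $t\colon A\to P_{n+1}$ with
$td=0$.  Therefore
\[
\iota=d(s+t)+(s+t)d,
\]
and the degree one component of $s+t$ is a null-homotopy of $\iota$.
\end{proof}

We have turned a chain of ghosts into a resolution.  For the opposite
inequality, which is due to Hovey and Lockridge~\cite{HL-ghost}, we
turn a resolution into a chain of ghosts.  Doing this by truncation is
standard; see, for example, \cite[Section~2]{AGMSV}.

\begin{proposition}\label{prop-lower}
Suppose $R$ is a ring with $\ghdim R\leq n$.  Then
$\Tor^{R}_{n+1}(M,N)=0$ for every right module $M$ and left module
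$N$.
\end{proposition}

\begin{proof}
Let $F$ be a free resolution of $M$, with a chosen basis, and let
$z\in F_{n+1}\otimes_{R}N$ be a cycle.  Take the finitely many basis
elements that occur in $z$, then those that occur in their boundaries,
and so on down to degree $0$.  They span a perfect subcomplex $A$
that is a summand of $F$ in each degree, so $z$ is a cycle of
$A\otimes_{R}N$.

The quotient complex $F_{\geq k}=F/F_{<k}$ has homology only in degree
$k$.  Hence
\[
q\colon A\subseteq F\to F_{\geq 1}\to\dotsb\to F_{\geq n+1}
\]
is a composite of $n+1$ ghosts, and so $q=dh+hd$ for some homotopy
$h$.  After tensoring with $N$, we get $z=q(z)=dh(z)$ with
$h(z)\in F_{n+2}\otimes_{R}N$.  So $z$ is a boundary.
\end{proof}

Together, the two propositions give the main theorem.

\begin{theorem}[Hovey--Lockridge]\label{thm-main}
Suppose $R$ is any ring.  Then
\[
\ghdim R=\wdim R.
\]
\end{theorem}

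\begin{proof}
For each integer $n\geq 0$, Proposition~\ref{prop-upper} shows that
$\wdim R\leq n$ implies $\ghdim R\leq n$, and
Proposition~\ref{prop-lower} gives the converse.
\end{proof}

Note that Proposition~\ref{prop-upper} asks only for the vanishing of
a single Tor group, and not for any module to have finite flat
dimension.  Its proof does not need the grading either.  It applies to
any finitely generated projective module $A$ with a square-zero
endomorphism $d$, and shows under the same hypothesis that a composite
of $n+1$ maps of differential modules out of $A$, each zero on
homology, has the form $dh+hd$.  Homotopies built with the help of
finitely presented modules such as $A/dA$ also occur in the study of
pure exact complexes; compare~\cite[Appendix~A]{BGH}.

\section{Flat dimension and Rouquier dimension}\label{sec-spectra}

We now let $E$ be an $S$-algebra or a ring, and prove the remaining
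assertions of~\cite[Theorem~2.10]{HL-weak}.  All we use about
$\cat{D}(E)$ is that it is a triangulated category with coproducts
whose compact objects form the thick subcategory generated by $E$
(see~\cite[Theorem~2.1.2]{BVdB}).  Write $[X,Y]_{*}$ for the graded
group of maps, and put $X_{*}=[E,X]_{*}$, a graded right module over
$E_{*}$.  A ghost is a map $g$ with $g_{*}=0$, and $\ghdim E$ is
defined as before, with compact objects in place of perfect complexes.

We recall the other dimensions from~\cite{HL-weak}.  An object is
\textbf{free} if it is a coproduct of suspensions of $E$, and $X$ is
\textbf{flat} if $X_{*}$ is a flat $E_{*}$-module.  Let
$\class{E}^{0}$ consist of the retracts of free objects,
$\class{E}^{0}_{f}$ of the retracts of finite free objects, and
$\class{\cat{F}}^{0}$ of the flat objects.  In each of the three
cases, the $n$th class consists of the retracts of objects $X$ that
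lie in an exact triangle
\[
Y\to X\to Q\to\Sigma Y
\]
with $Y$ in the $(n-1)$st class and $Q$ in the $0$th.  We write
$\pdim X$, $\pdim_{f}X$ and $\cfdim X$ for the least $n$ such that $X$
lies in $\class{E}^{n}$, $\class{E}^{n}_{f}$ and $\class{\cat{F}}^{n}$
respectively.  The \textbf{Rouquier dimension} $\Rdim E$ is the
supremum of $\pdim_{f}X$ over compact $X$.  The \textbf{flat
dimension} $\fdim X$ is the least $n$ such that $gf=0$ whenever $g$ is
a composite of $n+1$ ghosts out of $X$ and $f$ is a map to $X$ from a
compact object.  Each of these is $\infty$ if no such $n$ exists.

The comparison rests on one lemma.  Its case $n=0$ is part
of~\cite[Proposition~2.3]{HL-weak}, proved here by the usual thick
subcategory argument instead of a spectral sequence.  The induction is
that of Bondal and Van den Bergh~\cite[Proposition~2.2.4]{BVdB}, who
take it from Keller; compare also~\cite[Theorem~2.6]{HL-weak}.

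\begin{lemma}\label{lem-factor}
Suppose $A$ is compact and $X\in\class{\cat{F}}^{n}$.  Then every map
$f\colon A\to X$ factors through an object of $\class{E}^{n}_{f}$.
\end{lemma}

\begin{proof}
Suppose $n=0$, and consider the composition map
\[
X_{*}\otimes_{E_{*}}[A,E]_{*}\to[A,X]_{*}.
\]
Since $X_{*}$ is flat, both sides take exact triangles in $A$ to long
exact sequences.  The map is an isomorphism for $A=E$, and hence for
all compact $A$.  So $f$ is a finite sum of composites
$A\to\Sigma^{j}E\to X$, and thus factors through a finite free object.

Suppose $n>0$.  The conclusion passes to retracts of $X$, so we may
assume there is an exact triangle $Y\to X\to F\to\Sigma Y$ with
$Y\in\class{\cat{F}}^{n-1}$ and $F$ flat.  The composite $A\to F$
factors through some $Q\in\class{E}^{0}_{f}$.  The fiber $B$ of
$A\to Q$ is compact, and $B\to A\to X$ lifts to $Y$.  By induction,
the lift factors through some $D\in\class{E}^{n-1}_{f}$.  Let $B'$ be
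the fiber of $B\to D$.  Then $f$ vanishes on $B'$, so it factors
through the cofiber $C$ of $B'\to B\to A$.  The octahedral axiom gives
an exact triangle $D\to C\to Q\to\Sigma D$, so
$C\in\class{E}^{n}_{f}$.
\end{proof}

We combine this with Christensen's tower and ghost
lemma~\cite[Sections~3 and~4]{Christensen}, whose short proofs we
include.

\begin{proposition}\label{prop-objects}
Suppose $X\in\cat{D}(E)$.  Then $\cfdim X$ is at most the flat
dimension of the $E_{*}$-module $X_{*}$.  If $X$ is compact, then
\[
\fdim X=\pdim_{f}X=\cfdim X=\pdim X.
\]
\end{proposition}

\begin{proof}
Starting from $X_{0}=X$, choose exact triangles
\[
Q_{k}\to X_{k}\to X_{k+1}\to\Sigma Q_{k}
\]
with $Q_{k}$ free and $(Q_{k})_{*}\to(X_{k})_{*}$ onto.  Then each
$X_{k}\to X_{k+1}$ is a ghost, and $(X_{k})_{*}$ is a $k$th syzygy of
$X_{*}$, up to a shift.  Let $W_{k}$ be the fiber of $X\to X_{k+1}$.
We have $W_{0}=Q_{0}$, and the octahedral axiom gives exact triangles
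$W_{k-1}\to W_{k}\to Q_{k}\to\Sigma W_{k-1}$.  Hence
$W_{k}\in\class{E}^{k}\subseteq\class{\cat{F}}^{k}$.

If $X_{*}$ has flat dimension at most $n$, then $X_{n}$ is flat.  This
gives $\cfdim X\leq n$, at once if $n=0$, and otherwise by the
triangle $W_{n-1}\to X\to X_{n}\to\Sigma W_{n-1}$.

For compact $X$, we show that
\[
\fdim X\leq\pdim_{f}X\leq\cfdim X\leq\pdim X\leq\fdim X.
\]
For the first inequality, we check by induction that a composite of
$n+1$ ghosts out of an object of $\class{E}^{n}_{f}$ is zero.  This is
clear for $n=0$, and it passes to retracts.  Given a defining triangle
$Y\to Z\to Q\to\Sigma Y$, the composite of the first $n$ ghosts out of
$Z$ vanishes on $Y$.  It therefore factors through $Q$, and the last
ghost kills it.  The second inequality is Lemma~\ref{lem-factor}
applied to the identity of $X$.  The third holds because free objects
are flat.  Finally, if $\fdim X\leq n$, then $X\to X_{n+1}$ is zero
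because $X$ is compact, so $X$ is a retract of
$W_{n}\in\class{E}^{n}$.
\end{proof}

We can now collect the results for ring spectra.

\begin{theorem}\label{thm-summary}
Suppose $E$ is an $S$-algebra or a ring.  Let $A$ range over the
compact objects of $\cat{D}(E)$, and $X$ over all objects.  Then
\begin{align*}
\ghdim E&=\sup_{X}\fdim X=\sup_{A}\fdim A\\
&=\sup_{A}\cfdim A=\sup_{A}\pdim A=\Rdim E.
\end{align*}
Moreover,
\[
\ghdim E\leq\sup_{X}\cfdim X\leq\wdim E_{*},
\]
and both inequalities are equalities when $E$ is a ring.
\end{theorem}

\begin{proof}
The first two equalities follow from the definitions, since a ghost
composed with any map is a ghost.  The other equalities and the two
inequalities follow from Proposition~\ref{prop-objects}.  The last
assertion follows from Theorem~\ref{thm-main}.
\end{proof}

In~\cite{HL-weak}, the equality $\ghdim E=\Rdim E$ is obtained when
$E_{*}$ is coherent.  The fact that coherence can be dropped is
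already a consequence of~\cite[Proposition~2.2.4]{BVdB}; see
also~\cite{Yang}.

\end{document}
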